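\documentclass[11pt, leqno]{amsart}
\usepackage{amsmath, amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\C}{\mathbf{C}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\h}{\mathbf{H}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\p}{\mathbf{P}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\CI}{\mathcal{I}}
\newcommand{\CJ}{\mathcal{J}}
\newcommand{\SLE}{\mathrm{SLE}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\pvar}{p\text{-var}}

\begin{document}

\title{The L\'evy area and the expected signature of non-simple SLE}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that chordal $\SLE_\kappa$ has a canonical lift to a rough path when $\kappa \geq 8$. If the curve is parameterised by area, then its inscribed polygons with equal time steps converge, together with their L\'evy areas, in $p$-variation for $p>2$. The limiting area is the integral of a winding number which takes half-integer values on the set filled by the curve. For all $\kappa>4$ we also show that the expected signature of $\SLE_\kappa$ in the disk has infinite radius of convergence, and hence determines the law of the signature. Both results rest on an area-filling property of space-filling SLE, from which we deduce that its crossing numbers have Gaussian tails, uniformly up to the boundary.
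\end{abstract}

\maketitle

\parindent 0pt
\setlength{\parskip}{0.2cm plus1mm minus1mm}

\section{Introduction}

Schramm--Loewner evolution ($\SLE_\kappa$) is the family of conformally invariant random curves which describes the interfaces of critical planar lattice models. The curve is simple for $\kappa \leq 4$, touches itself for $\kappa \in (4,8)$, and fills its domain for $\kappa \geq 8$ \cite{RS05, LSW04}. Throughout, $\eta$ denotes a chordal $\SLE_\kappa$ in the unit disk $\D$ from $-i$ to $i$.

We are interested in integrating along $\eta$, and in solving differential equations driven by it. Young's theory does this for curves of finite $p$-variation with $p<2$. It cannot apply when $\kappa \geq 8$, since the range of such a curve has zero area. For $p \in (2,3)$, the theory of rough paths \cite{Lyo98} requires one more piece of data: the \textit{L\'evy area} $A_{s,t}$, which plays the role of the signed area between $\eta|_{[s,t]}$ and its chord. Some choice of $A$ always exists \cite{LV07}, but there are many. For example, any multiple of $t-s$ can be added to it. The problem is to decide whether $\eta$ singles out a choice, in the way that Brownian motion does through its inscribed polygons. Our first result is that it does. (The rough path terminology is recalled in Section~\ref{subsec:rough}.)

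\begin{theorem}\label{thm:lift}
Let $\kappa \geq 8$ and parameterise $\eta$ by area, so that it is defined on $[0,\pi]$. Let $\eta_n$ be the linear interpolation of $\eta$ at the times $k\pi/n$, $0 \leq k \leq n$, and let $A^n$ be the L\'evy area of $\eta_n$. There is a continuous function $A$, determined by $\eta$, such that for every $p \in (2,3)$ the pair $\X = (\eta, A)$ is a.s.\ a geometric $p$-rough path and
\[ \|(\eta_n - \eta,\, A^n - A)\|_{\pvar} \to 0 \quad\text{in probability as } n \to \infty. \]
For almost all $s<t$ we have $A_{s,t} = \int_\C w_{s,t}(z)\,dz$. Here $w_{s,t}$ is the winding number of $\eta|_{[s,t]}$ closed up by its chord, extended to $\eta([s,t])$ by formula \eqref{eq:half}.
\end{theorem}

By the continuity theorem of \cite{Lyo98}, it follows that the solutions of $dY = V(Y)\,d\eta_n$ converge whenever $V$ is smooth and bounded with bounded derivatives.

For $\kappa \in (4,8)$ we let $\X = (\eta,A)$, where $A$ is given by Young integration. For every $\kappa>4$ we can then form the \textit{signature} $(S^m(\X))_{m \geq 0}$, the sequence of all iterated integrals of the curve. It determines the rough path up to tree-like equivalence \cite{BGLY16}. Its expectation is the analogue for random curves of the sequence of moments of a random variable. Our second result solves the corresponding moment problem.

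\begin{theorem}\label{thm:sig}
Let $\kappa>4$ and $p \in (2,3)$. There exists $c>0$ such that
\begin{equation}\label{eq:tail}
\E\big[\exp\big(c\|\X\|_{\pvar}^4\big)\big] < \infty.
\end{equation}
Consequently $\sum_m \lambda^m\, \E|S^m(\X)| < \infty$ for all $\lambda>0$. If a random geometric rough path has the same expected signature as $\X$, then its signature has the same law as that of $\X$.
\end{theorem}

The study of SLE as a rough path was begun by Werness \cite{Wer12}. He proved that Young's theory applies for $\kappa \leq 4$ and computed the first three levels of the expected signature. In the same range, Boedihardjo, Ni and Qian \cite{BNQ14} used Green's formula to show that the signature determines the curve, and related its expectation to the multi-point functions of SLE. Friz and Tran \cite{FT17} proved finiteness of the $p$-variation for $p > \min(1+\kappa/8, 2)$ and $\kappa \neq 8$, which extends Young integration to all $\kappa<8$. Holden and Yuan \cite{HY22} found the exact variation of whole-plane versions of SLE, including the space-filling ones. To our knowledge, no canonical L\'evy area had been constructed for any $\kappa \geq 8$, and the radius of convergence of the expected signature was unknown for $\kappa>4$. Boundedness of the domain does not make this radius infinite: it is finite for Brownian motion stopped on leaving $\D$ \cite{BDMN21}.

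Our starting point is the argument by which Doherty and Miller \cite{DM25} proved that the complementary components of a conformal loop ensemble have square-summable diameters. They use that space-filling SLE fills each component in a single time interval, and that it cannot travel far without filling a comparable area. The second property goes back to \cite{GHM20}. They then turn the sum over components into an integral over $\D$ of a ratio $\diam^2/\mathrm{Area}$. We apply this idea to pieces of the curve itself. Because the curve does not cross itself, its L\'evy area is controlled by the squares of the diameters of its excursions from a chord, and the area-filling property limits the number of such excursions. Theorem~\ref{thm:sig} needs more than the superpolynomial bound of \cite[Proposition~4.1]{DM25}. We prove an exponential bound and then improve it to a Gaussian tail for crossing numbers, the analogue for SLE of Aizenman's bound on the number of spanning clusters in percolation \cite{Aiz97}.

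Passing from crossing numbers to variation bounds is an idea of Aizenman and Burchard \cite{AB99}, and the description of L\'evy area by winding numbers appears in \cite{BNQ14, Sau22}. We do not prove \eqref{eq:tail} for $\kappa \leq 4$, and we do not treat polygons with equal steps in the capacity parameterisation.

\subsection*{Notation}
From now on $\kappa>4$ is fixed. The constants $c,C>0$ may depend on $\kappa$ and $p$, and may change from line to line. Sums over $r$ or $R$ run over integer powers of $2$. We call time intervals \textit{disjoint} if their interiors are disjoint, and we write $|I|$ for the length of $I$. A time $t$ is \textit{simple} for a curve $\gamma$ if $\gamma(t)$ is visited only once.

\subsection*{Outline}
In Section~\ref{sec:prelims} we collect what we need about space-filling SLE, the Gaussian free field (GFF) and rough paths. Section~\ref{sec:winding} is deterministic. There we define the L\'evy area of a limit of simple curves and bound it by crossing numbers. In Section~\ref{sec:filling} we prove the area-filling property and the Gaussian tail. In Section~\ref{sec:proofs} we combine these to prove Theorem~\ref{thm:sig}. We then prove Theorem~\ref{thm:lift} by showing that the small areas between the curve and the sides of the polygon cancel.

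\section{Preliminaries}\label{sec:prelims}

\subsection{Space-filling SLE}\label{subsec:sfsle}
Set $\chi = \sqrt\kappa/2 - 2/\sqrt\kappa$ and $\lambda' = \pi/\sqrt\kappa$. We normalise the GFF using the inner product $(f,g)_\nabla = \frac1{2\pi}\int \nabla f \cdot \nabla g$. Let $h$ be a GFF on $\h$ with boundary values $\lambda'$ on $\R_-$ and $-\lambda'$ on $\R_+$. The flow lines of $h$ of angles $\pm\pi/2$ define an order on the rational points of $\h$. Space-filling $\SLE_\kappa$ from $0$ to $\infty$ is the curve $\eta'$ which visits them in this order \cite[Sections~1.2.3 and~4.3]{MS17}.

The curve $\eta'$ is continuous when parameterised by area, tends to $\infty$, and a.s.\ visits any fixed point exactly once. In particular almost every time is simple. For $\kappa \geq 8$ it is ordinary $\SLE_\kappa$. For $\kappa \in (4,8)$ it fills each region disconnected by the ordinary curve in a single time interval, and the ordinary curve is what remains when these intervals are skipped.

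Let $\varphi \colon \D \to \h$ be a M\"obius map sending $-i$ to $0$ and $i$ to $\infty$. The curve $\varphi^{-1}\circ\eta'$ is associated in the same way with the field $h\circ\varphi - \chi\arg\varphi'$. We call it space-filling $\SLE_\kappa$ in $\D$, and parameterise it by area in $\D$.

Starting instead from a whole-plane GFF modulo $2\pi\chi$ gives whole-plane space-filling $\SLE_\kappa$. This is a curve $\eta_w\colon \R \to \C$, parameterised by area, with $\eta_w(0)=0$ and $\eta_w(t)\to\infty$ as $t \to \pm\infty$. Its law is invariant under complex conjugation and under $\eta_w \mapsto a^{-1/2}\eta_w(a\,\cdot)$ for $a>0$. It has stationary increments, and the tail $\sigma$-algebra of the field at $\infty$ is trivial \cite[Lemmas~2.2 and~2.3]{HS18}.

We will also use that for every $\kappa$, ordinary $\SLE_\kappa$ run for a finite capacity time is a.s.\ a uniform limit of simple curves \cite{TY20}, and hence of simple polygonal curves.

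\subsection{Locality}
A \textit{cell} is a set $U = B(z,r)\cap\overline\h$ such that either $B(z,4r) \subseteq \h$ (an \textit{interior} cell), or $z \in \R$ and $|z| \geq 8r$ (a \textit{boundary} cell). We write $kU = B(z,kr) \cap \h$. In the whole plane every ball is an interior cell, and $kU = B(z,kr)$. A \textit{$U$-segment} is the restriction of the space-filling curve to a maximal time interval spent in $U$, viewed up to a shift of time. For the following standard fact, see \cite[Section~2]{GMS19} and Step~1 in the proof of \cite[Proposition~4.1]{DM25}.

\begin{lemma}\label{lem:local}
The unordered family of $U$-segments is a.s.\ a measurable function of the field in $U$. This function depends on the ambient field only through its boundary value on $U \cap \R$, and it commutes with scalings and translations (horizontal ones for boundary cells). For interior cells it is unchanged if $2\pi\chi$ is added to the field.
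\end{lemma}

\begin{proof}
The same statements hold for the flow lines started in $U$ and stopped on leaving $U$, since flow lines are local sets determined by the field \cite{MS16, MS17}. Let $x,y \in U$ be rational. The set filled between the visits to $x$ and $y$ is bounded by arcs of $\R$ and by the flow lines from $x$ and $y$. Each of these is run until it merges with the other flow line of the same angle or terminates on $\R$. As $U$ is convex, this set lies in $U$ exactly when the stopped flow lines close it up inside $U$. In that case they determine the set and the order of $x$ and $y$. So they determine which rational points lie on a common segment, their order, and the time between them. The segments are recovered by continuity.
\end{proof}

On a ball $U$ with $\overline U \subseteq \D$, the field on $\D$ and the whole-plane field have mutually absolutely continuous laws modulo $2\pi\chi$ (see e.g.\ \cite[Lemma~4.3]{DM25}). The same is therefore true of their families of $U$-segments.

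\subsection{Rough paths}\label{subsec:rough}
We refer to \cite{FV10} for details. Let $\gamma$ be a planar curve and write $\gamma_{s,t} = \gamma(t)-\gamma(s)$. The L\'evy area of a piecewise linear curve is $A_{s,t} = \frac12\int_s^t \gamma_{s,u}\wedge d\gamma(u)$. It satisfies Chen's relation
\begin{equation}\label{eq:chen}
A_{s,t} = A_{s,u} + A_{u,t} + \tfrac12\, \gamma_{s,u}\wedge\gamma_{u,t}, \qquad s \leq u \leq t.
\end{equation}
For $p \in (2,3)$ and any pair $(\gamma,A)$ we set
\[ \|(\gamma,A)\|_{\pvar}^p = \sup \sum_j \big(|\gamma_{t_j,t_{j+1}}|^p + |A_{t_j,t_{j+1}}|^{p/2}\big), \]
where the supremum is over partitions. A \textit{geometric $p$-rough path} is a limit, in this sense, of piecewise linear curves with their L\'evy areas. A continuous pair which satisfies \eqref{eq:chen} and has finite $p'$-variation for some $p' \in (2,p)$ is a geometric $p$-rough path.

By Lyons' extension theorem \cite{Lyo98}, the signature of a geometric $p$-rough path satisfies
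\begin{equation}\label{eq:factorial}
|S^m(\X)| \leq \frac{(C\|\X\|_{\pvar})^m}{\Gamma(m/p+1)}.
\end{equation}
Finally, suppose that $\sum_m \lambda^m|\E S^m(\X)|<\infty$ for all $\lambda>0$. Then by \cite[Proposition~6.1]{CL16}, any random signature with the same expectation as that of $\X$ has the same law.

\section{Winding numbers and L\'evy area}\label{sec:winding}

We call a curve $\gamma\colon[0,T]\to\C$ \textit{admissible} if it is a uniform limit of simple polygonal curves on each compact subinterval of $(0,T)$, and one of the following holds.
\begin{enumerate}
\item[(a)] Its range has zero area. In this case we call every time in $(0,T)$ \textit{regular}.
\item[(b)] It is parameterised by area and almost every time is simple. In this case we call the simple times in $(0,T)$ \textit{regular}.
\end{enumerate}

Let $s<t$ be regular and let $\sigma$ be the chord from $\gamma(t)$ to $\gamma(s)$. For $z \notin \gamma([s,t]) \cup \sigma$, let $w_{s,t}(z)$ be the winding number about $z$ of $\gamma|_{[s,t]}$ followed by $\sigma$. In case (b), if $z = \gamma(u) \notin \sigma$ for a simple time $u \in (s,t)$, we define
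\begin{equation}\label{eq:half}
2\pi w_{s,t}(z) = \Delta_{v \in [s,u]} \arg \gamma_{v,t} + \Delta_{v \in [u,t]} \arg\gamma_{s,v} + \Delta_{y \in \sigma}\arg(y-z),
\end{equation}
where $\Delta$ denotes the increment of a continuous branch. The first two terms make sense because $s$ and $t$ are simple. Thus $w_{s,t}$ is defined almost everywhere.

Let $\CI(z,r)$ be the family of compact time intervals $J$ with
\[ \gamma(J) \subseteq B(z,3r) \quad\text{and}\quad \diam\gamma(J) \geq r/2. \]
For a time interval $I$, let $N_I(z,r)$ be the largest number of disjoint members of $\CI(z,r)$ contained in $I$, and let $D_I = \diam\gamma(I)$. We write $N$ for $N_I$ when $I$ is the whole time domain.

\begin{proposition}\label{prop:area}
Let $\gamma$ be admissible with diameter $D$, and suppose that for every $q \in (1,3/2)$,
\[ W_q := \sum_{r \leq 2D} (rD)^{1-1/q}\, \|N(\cdot,r)\|_{L^q(\C)} < \infty. \]
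Then $A_{s,t} = \int_\C w_{s,t}(z)\,dz$ is defined for regular $s<t$, and it extends to a continuous function satisfying \eqref{eq:chen}. For every $I = [s,t]$ and $q \in [1,2]$ we have, writing $A_I = A_{s,t}$,
\begin{equation}\label{eq:main_bound}
D_I^2 + |A_I| \leq C\sum_{r \leq 2D_I} (rD_I)^{1-1/q}\, \|N_I(\cdot,r)\|_{L^q(\C)}.
\end{equation}
Moreover $\|(\gamma,A)\|_{\pvar}^2 \leq CW_{p/2}$ for $p \in (2,3)$. On any interval where $\gamma$ has finite $p_0$-variation for some $p_0<2$, the function $A$ is the area given by Young integration.
\end{proposition}

\begin{proof}
\textit{Setup.} Fix regular times $s<t$ and simple polygonal curves $\gamma_n$ converging uniformly to $\gamma$ on $I=[s,t]$. Let $\sigma_n$ be the chord of $\gamma_n$, and let $w^n_{s,t}$ be the winding number of $\gamma_n$ followed by $\sigma_n$. At a point of $\gamma_n\setminus\sigma_n$ we define $w^n_{s,t}$ to be the average of its values on the two sides of $\gamma_n$, which is a half-integer.

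\textit{Step 1. Convergence of the winding numbers.}
Since $\gamma_n$ is simple, $\arg(\gamma_n(b)-\gamma_n(a))$ has a continuous branch $\Theta(a,b)$ on the triangle $\{s \leq a<b \leq t\}$. Let $u \in (s,t)$. As $y$ tends to $\gamma_n(u)$ from the left (resp.\ right) of $\gamma_n$, the increment of $\arg(\gamma_n - y)$ over $I$ tends to $\Theta(u,t)-\Theta(s,u)$ plus (resp.\ minus) $\pi$. Since
\[ \Theta(u,t)-\Theta(s,u) = \big(\Theta(u,t)-\Theta(s,t)\big) + \big(\Theta(s,t)-\Theta(s,u)\big), \]
the value $w^n_{s,t}(\gamma_n(u))$ is given by \eqref{eq:half} for $\gamma_n$. Each term of \eqref{eq:half} passes to the limit.

Hence $w^n_{s,t}(z_n) \to w_{s,t}(z)$ for almost every $z$, where $z_n = \gamma_n(u)$ if $z = \gamma(u)$ with $u \in I$, and $z_n = z$ otherwise. The same points $z_n$ work for every subinterval of $I$ with regular endpoints. For regular $v \in (s,t)$, the function $w^n_{s,t}-w^n_{s,v}-w^n_{v,t}$ is the winding number of the triangle $\gamma_n(s),\gamma_n(v),\gamma_n(t)$. So the corresponding identity holds almost everywhere for $\gamma$. Once we know that $w_{s,t}$ is integrable, this gives \eqref{eq:chen} at regular times.

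\textit{Step 2. Counting excursions from the chord.}
Cut $\gamma_n$ into its excursions away from $\sigma_n$, and close each excursion by the part of $\sigma_n$ between its endpoints. This produces finitely many Jordan curves, and $w^n_{s,t}$ is the sum of their winding numbers. So at a point $y \notin \gamma_n\cup\sigma_n$, the quantity $|w^n_{s,t}(y)|$ is at most the number of excursions whose convex hull contains $y$. If such an excursion has diameter in $[r,2r)$, then it lies in $B(y,2r)$, and $y$ is within distance $2r$ of $\sigma_n$.

Let $d(z)$ be the distance from $z$ to $\sigma$, and suppose that $d(z)>0$. Take $y = z_n$, or points just to either side of $z_n$ if it lies on $\gamma_n$. For large $n$, each excursion counted above has $d(z)/4 \leq r \leq 2D_I$, and its time interval belongs to $\CI(z,r)$. By Step~1,
\[ |w_{s,t}(z)| \leq \sum_{d(z)/4 \leq r \leq 2D_I} N_I(z,r) \quad\text{for almost every } z. \]
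Therefore
\[ \int_\C |w_{s,t}(z)|\,dz \leq Q_I := \sum_{r \leq 2D_I}\int_{\{d(z) \leq 4r\}} N_I(z,r)\,dz. \]
If $r$ is such that $D_I \in [r,2r)$, then $I \in \CI(z,r)$ for all $z \in B(\gamma(s),r)$. So we also have $D_I^2 \leq CQ_I$. For $r \leq 2D_I$ the set $\{d \leq 4r\}$ has area at most $CrD_I$. H\"older's inequality now gives \eqref{eq:main_bound} for intervals with regular endpoints, and shows that $w_{s,t}$ is integrable.

\textit{Step 3. Continuity and variation.}
Let $q = p/2$. The right-hand side of \eqref{eq:main_bound} is bounded by a multiple of a tail of the series $W_q$. It therefore tends to $0$ uniformly as $|I| \to 0$. Together with \eqref{eq:chen}, this shows that $A$ is uniformly continuous on pairs of regular times, so it extends continuously. The bound \eqref{eq:main_bound} extends too, because its right-hand side is increasing in $I$.

If $I_1,\dots,I_k$ are disjoint, then $\sum_j N_{I_j} \leq N$, and hence $\sum_j N_{I_j}^q \leq N^q$. By \eqref{eq:main_bound} and Minkowski's inequality,
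\[ \Big(\sum_j \big(D_{I_j}^2+|A_{I_j}|\big)^q\Big)^{1/q} \leq CW_q. \]
This is the bound on the $p$-variation.

\textit{Step 4. Comparison with Young integration.}
Let $\omega(I)$ be the $p_0$-th power of the $p_0$-variation of $\gamma$ on $I$. The balls $B(z+6rk,3r)$, $k \in \Z^2$, are disjoint, so $\sum_k N_I(z+6rk,r) \leq (2/r)^{p_0}\omega(I)$. Integrating over $z$ in a square of side $6r$ gives $\|N_I(\cdot,r)\|_{L^1} \leq Cr^{2-p_0}\omega(I)$. By \eqref{eq:main_bound} with $q=1$ we get $|A_I| = O(\omega(I)^{2/p_0})$. The Young area satisfies the same bound and also satisfies \eqref{eq:chen}. The difference of the two areas is thus additive in $I$ and is $O(\omega(I)^{2/p_0})$. As $2/p_0>1$, it vanishes.
\end{proof}

In case (b), $A_I$ depends only on $\gamma|_I$. Indeed, it is the essential limit of $\int w_{s,t}$ as $s$ and $t$ tend to the endpoints of $I$ from inside. It is invariant under translations, scales like an area, and changes sign under complex conjugation.

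\section{An area-filling property and crossing numbers}\label{sec:filling}

The goal of this section is the following estimate.

\begin{proposition}\label{prop:filling}
Define $\CI(z,r)$ and $N(z,r)$ for space-filling $\SLE_\kappa$, either in $\D$ or in the whole plane. For all $z \in \C$ and $r,u,n>0$,
\begin{align}
\p\big[\,|I| \leq ur^2 \text{ for some } I \in \CI(z,r)\big] &\leq Ce^{-c/u}, \label{eq:thin}\\
\p[N(z,r) \geq n] &\leq Ce^{-cn^2}. \label{eq:gauss}
\end{align}
\end{proposition}

For the whole-plane curve, tail bounds of the same order as \eqref{eq:thin} appear in \cite{HY22}. We first prove a lemma which allows us to treat distant cells as if they were independent. The case of a single cell is a familiar Cameron--Martin estimate, as in \cite[Lemma~4.1]{MQ20} and \cite[Lemma~4.3]{DM25}.

For a cell $U$, let $\mu_U$ be the law of $(h^0+a)|_U$, where $h^0$ is a zero-boundary GFF on $4U$. Here $a=0$ if $U$ is an interior cell, and otherwise $a = \pm\lambda'$ is the boundary value of $h$ on $U \cap \R$.

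\begin{lemma}\label{lem:decouple}
Let $h$ be the field on $\h$ or the whole-plane field. Let $U_1,\dots,U_k$ be cells such that the sets $4U_j$ are disjoint, and let $E_j$ be an event determined by the $U_j$-segments. Then
\[ \mu_{U_1}(E_1) \leq C\,\p[E_1]^{1/2} \qquad\text{and}\qquad \p\Big[\bigcap_{j=1}^k E_j\Big] \leq \prod_{j=1}^k C\mu_{U_j}(E_j)^c, \]
where $c$ and $C$ depend only on $\kappa$.
\end{lemma}

\begin{proof}
By the Markov property, $h = h^0_j+\fh_j$ on $4U_j$. The $\fh_j$ are harmonic, and the $h^0_j$ are zero-boundary GFFs which are independent of each other and of $\fh = (\fh_j)_j$. Let $e_j = \int_{2U_j}|\nabla\fh_j|^2$. We claim that for some $\varepsilon>0$,
\begin{equation}\label{eq:energy}
\E\Big[\exp\Big(\varepsilon\sum_{j=1}^k e_j\Big)\Big] \leq C^k.
\end{equation}
The harmonic extension of the boundary data is bounded, and it is constant on the real part of the boundary of each $4U_j$. It therefore has bounded energy on each $2U_j$, so for \eqref{eq:energy} we may assume that $h$ is centred.

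The functions $\nabla\fh_j|_{2U_j}$ then form a centred Gaussian vector in $L^2(\bigcup_j 2U_j)$. Harmonic extension does not increase Dirichlet energy, and the sets $4U_j$ are disjoint. Hence the eigenvalues $\beta_l$ of its covariance operator are at most $2\pi$. The covariance of $\fh_j$ is the difference of the Green's functions of the ambient domain and of $4U_j$. By the explicit formulae for these, its mixed second derivatives on $2U_j$ are $O(\diam(U_j)^{-2})$. So $\sum_l \beta_l = \sum_j \E[e_j] \leq Ck$. For $\varepsilon \leq 1/(8\pi)$, the left-hand side of \eqref{eq:energy} equals
\[ \prod_l (1-2\varepsilon\beta_l)^{-1/2} \leq \exp\Big(2\varepsilon\sum_l\beta_l\Big), \]
which proves the claim.

For a boundary cell let $a_j$ be the boundary value of $h$. For an interior cell choose $a_j \in 2\pi\chi\Z$ so that the mean of $\fh_j-a_j$ over $2U_j$ lies in $[0,2\pi\chi)$. Let $g_j$ be the product of $\fh_j-a_j$ with a standard radial cutoff which equals $1$ on $U_j$ and vanishes outside $2U_j$. Then $g_j$ vanishes on the boundary of $4U_j$, and $\|g_j\|_\nabla^2 \leq C(1+e_j)$ by the Poincar\'e inequality. On $U_j$ we have $h = h_j^0+a_j+g_j$. By Lemma~\ref{lem:local}, the Cameron--Martin theorem and H\"older's inequality, for $b \in (0,1)$,
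\begin{equation}\label{eq:cm}
\p[E_j \mid \fh] \leq \mu_{U_j}(E_j)^b \exp\Big(\frac{b\,\|g_j\|_\nabla^2}{2(1-b)}\Big).
\end{equation}
The events $E_j$ are conditionally independent given $\fh$. Multiplying these bounds with $b$ small and applying \eqref{eq:energy} gives the second assertion.

The inequality \eqref{eq:cm} also holds with the two probabilities exchanged. We use this with $b=1/2$ on the event $\{e_1 \leq M\}$, which has probability at least $1/2$ for a large constant $M$. On this event $\mu_{U_1}(E_1)^2 \leq C\,\p[E_1\mid\fh]$, and the first assertion follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:filling}]
\textit{Setup and overview.}
In Steps~1 to~4 we work with the curve $\eta'$ in $\h$. Fix $b \in (0,1)$, on which the constants in these steps may depend. For $z \in \overline\h$ and $0<r \leq |z|/2$, let $\CI_b(z,r)$ be the family of intervals $I$ with $\eta'(I) \subseteq B(z,r)$ and $\diam\eta'(I) \geq br$. We prove \eqref{eq:thin} and \eqref{eq:gauss} for these families. A Peierls argument gives the first bound, and with it an exponential tail for crossing numbers. We then apply this tail in a number of small cells of order $n^2$ to obtain the second bound. In Step~5 we return to $\D$.

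\textit{Step 1. Good and bad points.}
Let $\rho>0$ and let $x \in \rho\Z^2\cap\overline\h$ satisfy $|x| \geq 10^4\rho$. We associate with $x$ the cell $U_x = B(x,10\rho)$ if $\operatorname{Im} x>40\rho$, and $U_x = B(\operatorname{Re}x,50\rho)\cap\overline\h$ otherwise. In both cases $U_x$ contains $B(x,10\rho)\cap\overline\h$. We call a set of grid points \textit{separated} if its points are at mutual distance at least $500\rho$. The corresponding sets $4U_x$ are then disjoint. The grid is a union of $500^2$ separated sets.

Let $\CJ_x$ be the family of intervals $J$ with $\eta'(J) \subseteq B(x,10\rho)$ and $\diam\eta'(J) \geq \rho$. Let $L_x$ be the largest number of disjoint members of $\CJ_x$. Given $a>0$, call $x$ \textit{bad} if $|J|<a\rho^2$ for some $J \in \CJ_x$, and \textit{good} otherwise. Both this event and $L_x$ are determined by the $U_x$-segments.

Since $\eta'$ is continuous and tends to $\infty$, the probability that a fixed $x$ is bad tends to $0$ as $a \to 0$. By the first part of Lemma~\ref{lem:decouple}, so does its $\mu_{U_x}$-probability. By Lemma~\ref{lem:local}, only finitely many cases occur up to scaling and translation, so the latter convergence is uniform in $x$ and $\rho$. We now apply the second part of Lemma~\ref{lem:decouple} to a largest separated subset of a given finite set $S$ of grid points. This allows us to fix $a$ so small that
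\begin{equation}\label{eq:peierls}
\p[\text{every } x \in S \text{ is bad}] \leq 2^{-10|S|}.
\end{equation}

\textit{Step 2. The area-filling property.}
Let $\rho \leq 10^{-5}br$ and $m = \lfloor br/(4\rho)\rfloor$. Suppose that $I \in \CI_b(z,r)$. Consider the closed squares of side $\rho$, centred at grid points, which meet $\eta'(I)$. Their centres contain a self-avoiding path with $m$ vertices, where diagonal steps are allowed. For each vertex $x$ of this path, $I$ contains a member of $\CJ_x$.

If at least half of the vertices are good, we pass to a separated subset of the good ones. The corresponding subintervals of $I$ are disjoint, so $|I| \geq cm\rho^2 \geq c_1r\rho$ for a constant $c_1>0$. By \eqref{eq:peierls}, the probability that some such path has at least $m/2$ bad vertices is at most
\[ C(r/\rho)^2\cdot 8^m\cdot 2^m\cdot 2^{-5m} \leq Ce^{-cr/\rho}. \]
Taking $\rho = 2ur/c_1$ proves \eqref{eq:thin} for $\CI_b(z,r)$ when $u$ is small. For other $u$ the bound is trivial.

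\textit{Step 3. Many cells simultaneously.}
The curve spends time at most $100\pi\rho^2$ in $B(x,10\rho)$. So if $L_x \geq n$, some $J \in \CJ_x$ has $|J| \leq 100\pi\rho^2/n$. Since $\CJ_x = \CI_{1/10}(x,10\rho)$, Step~2 gives $\p[L_x \geq n] \leq Ce^{-cn}$.

Let $x_1,\dots,x_k$ be separated. By both parts of Lemma~\ref{lem:decouple}, for every integer $s \geq 0$,
\begin{equation}\label{eq:sum_loads}
\p\Big[\sum_{j=1}^k L_{x_j} \geq s\Big] \leq \sum_{n_1+\dots+n_k = s}\ \prod_{j=1}^k Ce^{-cn_j} \leq C^k e^{-cs/2}.
\end{equation}

\textit{Step 4. The Gaussian tail.}
Let $m$ be a large integer and set $\rho = br/(4m)$. Suppose that $\CI_b(z,r)$ contains $n$ disjoint intervals. As in Step~2, each of them contains a member of $\CJ_x$ for at least $m$ grid points $x \in B(z,r+\rho)$. The sum of $L_x$ over the grid points of this ball is therefore at least $mn$. There are at most $Cm^2$ such points, and one of the $500^2$ separated classes contributes at least $mn/500^2$. By \eqref{eq:sum_loads}, this has probability at most $C\exp(Cm^2-cmn)$. Taking $m = \lfloor\varepsilon n\rfloor$ with $\varepsilon$ small proves \eqref{eq:gauss} for $\CI_b(z,r)$ when $n$ is large, and hence for all $n$.

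\textit{Step 5. Conclusion.}
In the whole plane, Steps~1 to~4 apply with interior cells only and with no restriction on $z$ and $r$. This proves the proposition in that case.

In $\D$ we may assume that $r \leq 4$, since otherwise $\CI(z,r)$ is empty. Fix an $r/1000$-net of $B(z,3r)\cap\overline\D$ with a bounded number of points. If $I \in \CI(z,r)$, its image contains a point at distance at least $r/10$ from both $\pm i$. So $I$ has a subinterval whose image has diameter at least $r/1000$ and lies in $B(y,r/250)$, where $y$ is a point of the net at distance at least $r/11$ from $\pm i$.

On this ball $\varphi$ has bounded distortion, and $|\varphi-\varphi(y)| \leq |\varphi(y)|/2$. The subinterval therefore corresponds to a member of $\CI_b(\varphi(y),r_y)$, where $b$ is universal and $r_y$ is comparable to $r|\varphi'(y)|$. Its area in $\h$ is comparable to $|\varphi'(y)|^2$ times its area in $\D$. A union bound over $y$ completes the proof.
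\end{proof}

\section{Proofs of main theorems}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:sig}]
We first check that \eqref{eq:gauss} holds for the ordinary curve $\eta$. For $\kappa \geq 8$ there is nothing to prove. For $\kappa \in (4,8)$, recall that $\eta$ is obtained from the space-filling curve by skipping time intervals. Disjoint members of $\CI(z,r)$ for $\eta$ thus give disjoint intervals on which the space-filling curve starts in $B(z,3r)$ and travels distance at least $r/2$. We stop each of them when this distance is first reached. Each resulting interval belongs to the family $\CI(y,r)$ of the space-filling curve, for one of a bounded number of fixed points $y$. So \eqref{eq:gauss} follows from Proposition~\ref{prop:filling}.

Let $q \in (1,3/2)$. For $r \leq 4$ the function $N(\cdot,r)$ vanishes outside $B(0,13)$. By H\"older's inequality and the Cauchy--Schwarz inequality,
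\[ W_q^2 \leq C\sum_{r \leq 4} r^{1-1/q}\int_{B(0,13)}N(z,r)^2\,dz. \]
The right-hand side is a constant multiple of a weighted average of the variables $N(z,r)^2$. By Jensen's inequality and \eqref{eq:gauss}, we have $\E[\exp(cW_q^2)]<\infty$.

The curve $\eta$ is admissible by Section~\ref{subsec:sfsle}, so Proposition~\ref{prop:area} applies. It defines $A$ and shows that $\X = (\eta,A)$ is a geometric $p$-rough path for all $p \in (2,3)$. For $\kappa<8$, the curve has finite $p_0$-variation with $p_0<2$ up to any finite capacity time \cite{FT17}, so $A$ is its Young area. Since $\|\X\|_{\pvar}^4 \leq CW_{p/2}^2$, we obtain \eqref{eq:tail}.

It follows that $\E\|\X\|_{\pvar}^m \leq C^m\Gamma(m/4+1)$. By \eqref{eq:factorial},
\[ \E|S^m(\X)| \leq C^m\,\frac{\Gamma(m/4+1)}{\Gamma(m/p+1)}. \]
As $p<4$, this decays faster than any exponential. The last assertion now follows from \cite[Proposition~6.1]{CL16}.
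\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lift}]
\textit{Setup.}
The function $A$ was constructed in the previous proof, so it remains to prove the convergence. Let $\delta = \pi/n$ and $I_k = [k\delta,(k+1)\delta]$. Both $A$ and $A^n$ satisfy \eqref{eq:chen}, and $A^n$ vanishes on each $I_k$. So if $s<t$ are multiples of $\delta$, then
\begin{equation}\label{eq:defect}
A_{s,t}-A^n_{s,t} = \sum_{I_k \subseteq [s,t]}A_{I_k}.
\end{equation}
Each term is of order $\delta$, so the sum can only be small because of cancellation. We bound the sum of the absolute values in Step~1. We find the cancellation for the whole-plane curve in Step~2, and transfer it to $\D$ in Step~3.

By absolute continuity and scaling, $\eta_w$ is a.s.\ admissible on every compact time interval. By Proposition~\ref{prop:filling} it also satisfies the hypothesis of Proposition~\ref{prop:area} there. We write $A^w$ for its L\'evy area.

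\textit{Step 1. Writing the sum as an integral.}
For $z \in \D$ let
\[ Y_\delta(z) = \delta^{-1}\sup\{|A_I| \colon |I| \leq \delta,\ z \in \eta(I)\}. \]
The sets $\eta(I_k)$ have area $\delta$ and overlap in sets of zero area. Hence for any Borel set $V \subseteq \overline\D$,
\begin{equation}\label{eq:sum_integral}
\sum_{k \colon \eta(I_k) \subseteq V}|A_{I_k}| \leq \int_V Y_\delta(z)\,dz.
\end{equation}
Suppose that $z \in \eta(I)$ and $D_I<2R$. By \eqref{eq:main_bound} with $q=2$,
\[ |A_I| \leq Z_R := C\sum_{r \leq 4R}(rR)^{1/2}\Big(\int_{B(z,14R)}N(y,r)^2\,dy\Big)^{1/2}. \]
By \eqref{eq:gauss} we have $\E[Z_R^2]^{1/2} \leq CR^2$. If in addition $D_I \geq R$, then $I \in \CI(z,R)$. By \eqref{eq:thin}, the probability that there is such an interval with $|I| \leq \delta$ is at most $Ce^{-cR^2/\delta}$. Summing over $R$ and using the Cauchy--Schwarz inequality, we get
\begin{equation}\label{eq:Y}
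\E[Y_\delta(z)] \leq C\sum_R \frac{R^2}{\delta}\,e^{-cR^2/(2\delta)} \leq C,
\end{equation}
uniformly in $z$ and $\delta$. The same bound holds for $\eta_w$.

\textit{Step 2. Cancellation in the whole plane.}
The shifts $\theta_t\eta_w = \eta_w(t+\cdot)-\eta_w(t)$ preserve the law of $\eta_w$. We claim that $\theta_1$ is ergodic. Let $F$ be bounded and $\theta_1$-invariant, and set $F_k = \int_0^1 e^{-2\pi ikt}F\circ\theta_t\,dt$ for $k \in \Z$. Then $F_k\circ\theta_t = e^{2\pi ikt}F_k$. Suppose that $F_k \neq 0$ for some $k \neq 0$. By scale invariance the flow would then have eigenfunctions of uncountably many different frequencies. These would be mutually orthogonal, which is impossible since $L^2$ is separable.

So $F = F_0$ is invariant under the flow. Replacing $F$ by the $\limsup$ of its time averages, we may assume that it is invariant under all $\theta_t$ simultaneously. Translating the field by $z$ replaces $\eta_w$ by $\theta_\tau\eta_w$, where $\tau$ is the time at which $z$ is visited. Thus $F$ is a translation invariant function of the field. Approximating $F$ by functions of the field in a bounded set, and translating that set to $\infty$, shows that $F$ is tail measurable up to null sets. It is therefore constant, which proves the claim.

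The random functions $\xi_k(v) = A^w_{k+v,\,k+v+1}$, $v \in [0,1]$, thus form a stationary ergodic sequence in $C([0,1])$. They are integrable, since $\|\xi_{-1}\|_\infty$ is at most the variable $Y_1(0)$ for $\eta_w$. They have mean zero, since complex conjugation preserves the law of $\eta_w$ and changes the sign of $A^w$. By the ergodic theorem in a separable Banach space, applied in both directions of time, a.s.
\[ \max_{-m \leq j \leq l \leq m}\|\xi_j+\dots+\xi_l\|_\infty = o(m). \]

For a ball $U$, let $R_\delta(U)$ be the supremum of $|\sum_{j=0}^{l-1}A_{s+j\delta,\,s+(j+1)\delta}|$ over all $s$ and $l$ such that the curve stays in $U$ during $[s,s+l\delta]$. We define this for both $\eta$ and $\eta_w$. The set of times which $\eta_w$ spends in $U$ is a.s.\ bounded. By the last display and scaling, $R_\delta(U) \to 0$ in probability for $\eta_w$ as $\delta\to0$. Because the supremum runs over all starting times $s$, the variable $R_\delta(U)$ is a function of the $U$-segments. By absolute continuity, $R_\delta(U) \to 0$ in probability for $\eta$ as well, whenever $\overline U \subseteq \D$.

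\textit{Step 3. Cancellation in the disk.}
Fix $\varepsilon \in (0,1)$ and let $K = \overline{B(0,1-\varepsilon)}$. Choose finitely many balls $U$ of radius $\varepsilon/2$ whose centres form an $\varepsilon/4$-net of $K$. Divide $[0,\pi]$ into $M$ intervals whose images have diameter less than $\varepsilon/4$. Here $M$ is random, but it is finite and does not depend on $n$. Each of the $M$ images either lies in one of the balls or is disjoint from $K$. At most $M$ of the intervals $I_k$ contain a division point in their interior. Using \eqref{eq:sum_integral}, we obtain
\[ \max_{j \leq l}\Big|\sum_{k=j}^l A_{I_k}\Big| \leq M\max_U R_\delta(U) + M\max_k|A_{I_k}| + \int_{\D\setminus K}Y_\delta(z)\,dz. \]
The first two terms tend to $0$ in probability, by Step~2 and the continuity of $A$. The third has expectation at most $C\varepsilon$ by \eqref{eq:Y}. As $\varepsilon$ is arbitrary, the left-hand side tends to $0$ in probability.

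By \eqref{eq:chen} and uniform continuity, moving $s$ and $t$ to the nearest multiples of $\delta$ changes $A_{s,t}$ and $A^n_{s,t}$ by amounts which tend to $0$ uniformly. So \eqref{eq:defect} shows that $\sup_{s \leq t}|A^n_{s,t}-A_{s,t}| \to 0$ in probability.

\textit{Step 4. Conclusion.}
Fix $p' \in (2,p)$. Any time interval is the union of an interval with endpoints in $\delta\Z$ and at most two intervals on which $\eta_n$ is linear. Using this decomposition together with \eqref{eq:chen} and \eqref{eq:defect}, we find that
\[ \|(\eta_n,A^n)\|_{p'\text{-var}} \leq C\|\X\|_{p'\text{-var}} + C\Big(\sum_k|A_{I_k}|\Big)^{1/2}. \]
The right-hand side is tight by \eqref{eq:sum_integral} and \eqref{eq:Y}. Finally, from the definition of the variation,
\[ \|(\eta_n-\eta,A^n-A)\|_{\pvar}^p \leq \Big(2\|\eta_n-\eta\|_\infty+\|A^n-A\|_\infty^{1/2}\Big)^{p-p'}\,\|(\eta_n-\eta,A^n-A)\|_{p'\text{-var}}^{p'}. \]
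The first factor tends to $0$ in probability by Step~3, and the second is tight. This completes the proof.
\end{proof}

\end{document}
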